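\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Weak- and strong-coupling regimes of the Langevin equation for a Kardar-Parisi-Zhang interface above a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when mean-field theory describes the depinning of a Kardar-Parisi-Zhang interface from a lower wall $be^{-qh}$. We use the split-step lattice version of the non-order-parameter Langevin equation, in arbitrary dimension. Throughout the weak-coupling phase we prove that the order-parameter exponents are $\theta=\beta=1/q$, and we obtain the amplitudes and the crossover function. The strong-coupling phase exists in every dimension and is missed by the self-consistent mean-field approximation. There we prove that the exponents do not depend on $q$ and are bounded by those of the mean height. In particular $\theta\le1/2$ and $\beta\le1$, for every moment of the order parameter. For the one-dimensional continuum equation with $q=1$ we prove $\beta\le1/2$. The existence and values of the strong-coupling exponents are not settled here.
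\end{abstract}

\tableofcontents

\section{Introduction}

It has been known since the 1990s that a Kardar-Parisi-Zhang (KPZ) interface \cite{KPZ} can unbind from a wall in two different ways, according to the side on which the wall is placed \cite{GMT,MH}. For a positive nonlinearity, an upper wall gives the multiplicative noise 1 (MN1) universality class and a lower wall gives the MN2 class. They arise in nonequilibrium wetting, synchronization and sequence alignment; see \cite{Barato} for a review.

For the MN2 class, Al Hammal, de los Santos and Mu\~noz \cite{AH} proposed the Stratonovich equation
\begin{equation}
\partial_t n=D\nabla^2n+an+bn^{1-q}+\sigma n\eta ,
\label{mn2}
\end{equation}
where $\eta$ is a Gaussian white noise, $h=\log n$ is the height, $b>0$, and $q>0$ measures the hardness of the wall. The order parameter is $m=1/n$. Let $\epsilon=a_c-a$ be the distance to the transition. The exponents are defined by $\bar m\sim t^{-\theta}$ and $\bar h\sim t^{|\theta_h|}$ at $\epsilon=0$, and by $\bar m\sim\epsilon^{\beta}$ and $\bar h\sim\epsilon^{-|\beta_h|}$ in the stationary state.

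Two kinds of results were reported in \cite{AH}. A self-consistent mean-field calculation gave $a_c=-\sigma^2/2$ and $\beta=1/q$ at every noise amplitude; the same calculation gives $\overline{m^k}\sim\epsilon^{k/q}$. It showed no strong-coupling regime, although the same approximation finds one for MN1 \cite{MF}. Numerical integration in $d=1$ gave instead $\theta=0.229(5)$ and $\beta=0.332(5)$, with no visible dependence on $q$. How these findings fit with the behaviour of KPZ growth in higher dimensions was left open. Microscopic models have also been studied by simulations and mean-field methods \cite{micro,Barato}, and renormalization group arguments suggest separate weak- and strong-coupling regimes for $d>2$ \cite{GMT,Barato}. We know of no published proof of either behaviour, or of any bound on $\theta$ or $\beta$.

In this article we locate the boundary between the two behaviours in every dimension. It is the weak-to-strong disorder threshold $\sigma_c$ of the associated directed polymer. Below it, the mean-field exponent is exact. Above it, mean-field scaling fails for every $q$, and the independence of $q$ observed in one dimension holds in all dimensions. We first set up the lattice equation, then treat the two regimes in turn, and finally consider the continuum equation in $d=1$. Table \ref{tab} collects the results.

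\section{Split-step scheme and polymer representation}

For $d\ge2$ equation (\ref{mn2}) needs a cut-off. As in the numerical work of \cite{AH}, we use a lattice, here $\mathbb Z^d$, and a finite time step, which we take as the unit of time. Diffusion is described by the kernel $P(0)=1-2dD$, $P(\pm e_i)=D$, with $0<2dD<1$. The wall step $\dot n=bn^{1-q}$ is solved exactly. Measuring $n$ in units of $(qb)^{1/q}$, the dynamics is
\begin{equation}
n_t=\Phi(L_tn_{t-1}),\qquad \Phi(v)=(v^q+1)^{1/q},\qquad n_0\equiv1,
\label{scheme}
\end{equation}
\[
(L_tn)(x)=\sum_yP(x-y)\,e^{a+\sigma\eta_t(y)}\,n(y).
\]
Here $\sigma>0$, and the $\eta_t(y)$, $t\in\mathbb Z$, are independent standard Gaussians. For $q=1$ this is the algorithm of \cite{AH}, with the field recorded after the deterministic sub-step. For other $q$, the exact wall step replaces an Euler step. The hard wall is $q=\infty$, with $\Phi(v)=\max(v,1)$. We put $r=\min(q,1)$.

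The link between walls and directed polymers is well known \cite{MH}. Fix $t$, read the noise backwards, $\omega_j=\eta_{t+1-j}$, and define
\[
Z_s(y)=\sum_{x_0=0,\,x_1,\dots,x_s=y}\ \prod_{j=1}^sP(x_j-x_{j-1})e^{\sigma\omega_j(x_j)},\qquad Z_s=\sum_yZ_s(y).
\]
The endpoint distribution is $\mu_s(y)=Z_s(y)/Z_s$, and $\F_s$ is generated by $\omega_1,\dots,\omega_s$. A superscript $(s,y)$ denotes the same quantity for a polymer restarted from $y$ after step $s$. It has the original law and is independent of $\F_s$.

We use the following known facts \cite{Comets,JL2}. The free energy
\[
\Lambda=\lim_s s^{-1}\log Z_s=\lim_s s^{-1}\E\log Z_s=\sup_s s^{-1}\E\log Z_s\le\sigma^2/2
\]
exists almost surely. The martingale $e^{-\sigma^2s/2}Z_s$ has a limit $W$, which is either almost surely positive or almost surely zero. By the theorem of Junk and Lacoin \cite{JL2}, there is a single threshold $\sigma_c$ such that
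\[
W>0\ \text{ if }\sigma<\sigma_c\ \text{(weak coupling)},\qquad \Lambda<\sigma^2/2\ \text{ if }\sigma>\sigma_c\ \text{(strong coupling)}.
\]
It vanishes for $d\le2$ and is positive for $d\ge3$. It is always finite, because the maximum over $(2d+1)^s$ paths gives $\Lambda\le\sigma\sqrt{2\log(2d+1)}$.

Write $a=-\Lambda-\epsilon$, $Y_s(y)=e^{-\Lambda s}Z_s(y)$, and
\[
Y_s=e^{-\Lambda s}Z_s,\qquad X_s=e^{-\epsilon s}Y_s,\qquad M_t=\max_{0\le s\le t}X_s,\qquad \Sigma_t=\sum_{s=0}^tX_s .
\]
The function $\log Y_s$ is $\sigma\sqrt s$-Lipschitz in $\omega$ and has non-positive mean. Gaussian concentration therefore gives
\begin{equation}
\E Y_s^p\le e^{p^2\sigma^2s/2},\qquad p>0.
\label{conc}
\end{equation}

Although equation (\ref{scheme}) is nonlinear, its solution lies between two norms of the sequence $X_s$:
\begin{equation}
M_t\le n_t(0)\le\Big(\sum_{s=0}^tX_s^r\Big)^{1/r},\qquad\text{and}\qquad n_t(0)^q\ge\sum_{s=0}^tX_s^q\ \text{ if }1\le q<\infty.
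\label{sand}
\end{equation}
In particular $n_t(0)=\Sigma_t$ for $q=1$. To prove this, let $U_s=X_s\sum_y\mu_s(y)n_{t-s}(y)$, so that $U_0=n_t(0)$ and $U_t=X_t$. For $s<t$, with $v=L_{t-s}n_{t-s-1}$, we have
\[
U_s=X_s\sum_y\mu_s(y)\Phi(v(y)),\qquad U_{s+1}=X_s\sum_y\mu_s(y)v(y).
\]
Since $\Phi(v)\ge\max(v,1)$, we get $U_s\ge\max(U_{s+1},X_s)$. For $q\le1$ the map $\Phi$ is concave, and Jensen's inequality gives $U_s^q\le U_{s+1}^q+X_s^q$. For $1\le q<\infty$ it is convex and the inequality is reversed. For all $q\ge1$, the bound $\Phi(v)\le v+1$ gives $U_s\le U_{s+1}+X_s$. Iteration yields (\ref{sand}).

The dynamics is monotone and $n_1\ge n_0$. Hence, at fixed $\omega$, $n_t(0)$ increases with $t$, and we call its limit the stationary value ($t=\infty$). By (\ref{sand}) this is finite for $\epsilon>0$ and infinite for $\epsilon<0$, so $a_c=-\Lambda$ for every wall. From now on $0\le\epsilon\le1$ and
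\[
\ell=\min(t,1/\epsilon)<\infty .
\]
The limit $\ell\to\infty$ covers the critical decay, the stationary state and the crossover between them. Constants $c,C>0$ may change from line to line, but never depend on $t$ or $\epsilon$.

\section{Weak-coupling analysis}

When $W>0$ we have $\Lambda=\sigma^2/2$ and $Y_s\to W$. Many terms then contribute to the sums in (\ref{sand}), and the hardness of the wall matters.

\begin{theorem}
Suppose that $W>0$ and $q<\infty$. Let $\kappa=\E W^{1-q}$ and $\tau_t=\sum_{s=0}^te^{-q\epsilon s}$. As $\ell\to\infty$, $n_t(0)/(\kappa\tau_t)^{1/q}\to W$ in probability, and for every $k>0$,
\begin{equation}
\overline{m^k}=(1+o(1))\,\E[W^{-k}]\,(\kappa\tau_t)^{-k/q}.
\label{weak}
\end{equation}
All the amplitudes are finite and positive.
\end{theorem}

Thus $\bar m\simeq\E[W^{-1}](\kappa t)^{-1/q}$ at criticality and $\bar m\simeq\E[W^{-1}](q\epsilon/\kappa)^{1/q}$ in the stationary state, so $\theta=\beta=1/q$. Note that $\tau_t$ is comparable to $\ell+1$. The estimates below are uniform in $t$, so the case $t=\infty$ follows by monotone convergence.

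\medskip\noindent\emph{Preliminaries.} We need three standard properties, whose short proofs we include.

(a) $\E W=1$, so $Y_s\to W$ in $L^1$. Indeed, $W=\sum_yY_s(y)W^{(s,y)}$ gives $\E[W|\F_s]=Y_s\E W$, and we let $s\to\infty$.

(b) $\sup_s\E Y_s^{-p}<\infty$ for all $p>0$, and hence $\E W^{-p}<\infty$. Here we argue as in \cite{PV}. Let $\mathcal N$ be the normal distribution function. Since $\log Y_s$ is convex in $\omega$, Ehrhard's inequality \cite{Ehrhard} says that $x\mapsto\mathcal N^{-1}(\Pb(\log Y_s\le x))$ is concave. This function is at least $\mathcal N^{-1}(3/4)$ at $x=\log4$, by Markov's inequality. It is non-positive at some $x_0<0$ independent of $s$, because $\inf_sY_s>0$ almost surely. Concavity then gives a Gaussian lower tail, uniformly in $s$.

(c) $\max_y\mu_s(y)\to0$ in probability. If $\mu_s(y)\ge\delta$, then $Y_{s+1}/Y_s\ge\delta P(0)e^{\sigma\omega_{s+1}(y)-\sigma^2/2}$. This exceeds $2$ with a conditional probability bounded below, whereas $Y_{s+1}/Y_s\to1$.

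\medskip\noindent\emph{Negative moments.} We claim that $B_t=\tau_t^{k/q}\,\E n_t^{-k}$ is bounded for each $k>0$. For $q\ge1$ this follows from the last inequality in (\ref{sand}), Jensen's inequality and (b). For $q<1$ we have
\[
n_j-L_jn_{j-1}=n_j\big[1-(1-n_j^{-q})^{1/q}\big]\ge n_j^{1-q}.
\]
Iterating this relation gives
\[
n_t(0)\ge e^{-1/2}\sum_{0\le s\le\ell/2}Y_s\sum_y\mu_s(y)\,n_{t-s}(y)^{1-q}.
\]
There are at least $c\tau_t$ terms. In each of them $\tau_{t-s}\ge\tau_t/2$, and $n_{t-s}$ is independent of $\F_s$. Jensen's inequality and (b) give $B_t\le C(\max_{j\le t}B_j)^{1-q}$. Each $B_j$ is finite since $n_j\ge1$, so the claim follows.

\medskip\noindent\emph{An auxiliary linear equation.} Fix an integer $S$; until the last step, constants may depend on it. Put $\kappa_S=\E Y_S^{1-q}$, $u_j=(\kappa_S\tau_j)^{1/q}$ and $u_{-1}=0$. Since $\tau_j=e^{-q\epsilon}\tau_{j-1}+1$,
\[
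\gamma_j:=u_j-e^{-\epsilon}u_{j-1}=u_j\big[1-(1-1/\tau_j)^{1/q}\big].
\]
Thus $\gamma_j\le Cu_j^{1-q}$, and $u_j^{q-1}\gamma_j\to\kappa_S/q$ as $\tau_j\to\infty$. Let $f_j(x)$ be the variable $Y_S^{1-q}/\kappa_S$ computed from the noise read backwards from $(j,x)$. This field has mean one, finite moments of all positive and negative orders, and a finite range of dependence. Define
\[
\hat n_j=\hat v_j+\gamma_jf_j,\qquad \hat v_j=L_j\hat n_{j-1},\qquad \hat v_0=0 .
\]
The solution is
\[
\frac{\hat n_t(0)}{u_t}=\sum_{s=0}^t\pi_sA_s,\qquad \pi_s=\frac{e^{-\epsilon s}\gamma_{t-s}}{u_t},\qquad A_s=Y_s\sum_y\mu_s(y)f_{t-s}(y).
\]
The weights telescope: $\sum_{s\le s_0}\pi_s=1-(1-\tau_{s_0}/\tau_t)^{1/q}$. They sum to one, and any fixed initial segment has vanishing weight as $\ell\to\infty$.

As a function of $\omega$, $A_s$ depends on neither $t$ nor $\epsilon$. Given $\F_s$, the ratio $A_s/Y_s$ has mean one and variance at most $C\max_y\mu_s(y)$. By (c), $A_s\to W$ in probability. The convergence also holds in $L^1$, since $\E A_s=\E W$. By Jensen's inequality and (b), the negative moments of $A_s$ are bounded. Now $\hat v_t(0)/u_t$ is the same sum without the term $s=0$, and $1-\pi_0\ge c$ for $t\ge1$. Therefore
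\begin{equation}
\hat n_t(0)/u_t\to W,\quad \hat v_t(0)/u_t\to W\ \text{ in }L^1,\qquad \sup_{t\ge1,\,\epsilon}\E(\hat v_t/u_t)^{-p}<\infty\ \text{ for all }p>0.
\label{aux}
\end{equation}

\medskip\noindent\emph{The defect.} We measure how far $\hat n$ is from solving (\ref{scheme}) by $\zeta_t=\|\Phi(\hat v_t)^r-\hat n_t^r\|_{1/r}$. Here $\|\cdot\|_p$ is the $L^p$ norm with respect to the noise, at any fixed site. We claim that
\begin{equation}
\zeta_t\le Cu_t^{r-q}\quad(t\ge1),\qquad u_t^{q-r}\zeta_t\to\rho_S\quad(\ell\to\infty),\qquad \lim_{S\to\infty}\rho_S=0 .
\label{defect}
\end{equation}

For $q\ge1$, the difference is $G(\hat v_t)-\gamma_tf_t$, where $G(v)=\Phi(v)-v$. We have $0\le qv^{q-1}G(v)\le1$, with limit $1$ as $v\to\infty$. By (\ref{aux}), the first two claims hold with $\rho_S=q^{-1}\|W^{1-q}-Y_S^{1-q}\|_1$. This tends to zero by (b).

For $q<1$, the difference is $1-[(\hat v_t+\gamma_tf_t)^q-\hat v_t^q]$. The bracket lies between $0$ and $q\hat v_t^{q-1}\gamma_tf_t$. By (\ref{aux}) it is bounded in every $L^p$, and it converges in probability to $(Y_S/W)^{1-q}$. Thus $\rho_S=\|1-(Y_S/W)^{1-q}\|_{1/q}$. This tends to zero because $W/Y_S=\sum_y\mu_S(y)W^{(S,y)}$ has negative moments no larger than those of $W$.

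\medskip\noindent\emph{Stability.} Let $\Delta_t=\|n_t^r-\hat n_t^r\|_{1/r}$. Neither sub-step of the dynamics increases this distance. For the wall, $|\Phi(v)^r-\Phi(w)^r|\le|v^r-w^r|$. For the linear step, Minkowski's inequality gives
\[
|(L_tn)^r-(L_t\hat n)^r|^{1/r}\le L_t\big(|n^r-\hat n^r|^{1/r}\big).
\]
Averaging over $\eta_t$ produces the factor $e^{a+\sigma^2/2}=e^{-\epsilon}$. Hence
\[
\Delta_t\le e^{-r\epsilon}\Delta_{t-1}+\zeta_t .
\]
On the other hand, since $r\le q$,
\[
u_t^r-e^{-r\epsilon}u_{t-1}^r=u_t^r\big[1-(1-1/\tau_t)^{r/q}\big]\ge(r\kappa_S/q)\,u_t^{r-q}.
\]
We compare the two recursions using (\ref{defect}). The initial times, at which $\tau_j$ is below a large fixed level, contribute a bounded amount. The remaining times give
\[
\limsup_{\ell\to\infty}\Delta_t/u_t^r\le q\rho_S/(r\kappa_S).
\]
Finally let $S\to\infty$. Then $\kappa_S\to\kappa$ by (a) and (b), so (\ref{aux}) gives the convergence in probability. The bound on $B_t$, applied with $2k$, supplies the uniform integrability needed for (\ref{weak}). This proves Theorem 1.

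\section{Strong-coupling analysis}

In this regime we show that $X_s$ cannot stay for long near its running maximum. The two norms in (\ref{sand}) then nearly coincide, and every wall is equivalent to the variable $M_t$, which does not involve $q$.

\begin{theorem}
Suppose that $\Lambda<\sigma^2/2$. Let $d\ge1$, $0<q\le\infty$ and $k,\delta>0$. The following hold for all sufficiently large $\ell$.

(i) $\Pb\big(n_t(0)>\ell^\delta M_t\big)\le\exp(-\ell^{c})$.

(ii) $\ell^{-\delta}\,\E M_t^{-k}\le\overline{m^k}\le\E M_t^{-k}$.

(iii) In the stationary state and at the critical point, respectively,
\begin{equation}
\overline{m^k}\ge\epsilon^{\delta}\max\{1/\bar h,\ \epsilon\},\qquad \frac1t\sum_{j=0}^t\overline{m^k}(j)\ge t^{-\delta}\max\{1/\bar h(t),\ t^{-1/2}\}.
\label{ineq}
\end{equation}
\end{theorem}

By (ii), the upper and lower decay exponents of each moment are the same for all walls. If the exponents exist for one wall, they exist for all. Whenever the exponents involved exist, (iii) gives
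\begin{equation}
\theta\le\min\{|\theta_h|,1/2\},\qquad \beta\le\min\{|\beta_h|,1\}.
\label{exps}
\end{equation}
Moreover, (\ref{ineq}) with any $k>q$ contradicts the mean-field law $\overline{m^k}\sim\epsilon^{k/q}$.

We need an auxiliary estimate on upward bursts of the free polymer. Its proof adapts the restarting and amplification argument that Junk and Lacoin \cite{JL1,JL2} developed for the annealed normalization. It also uses the fractional-moment criterion of Comets and Vargas \cite{CV}.

\begin{lemma}
If $\Lambda<\sigma^2/2$, then for every $p>0$ there is $C\ge1$ such that, for all $v\ge2$,
\begin{equation}
\Pb\big(Y_s(y)>v\text{ for some $y$ and some }s\le C\log v\big)\ge C^{-1}v^{-p}.
\label{burst}
\end{equation}
\end{lemma}

\begin{proof}
Let $Y^*=\sup_{s,y}Y_s(y)$ and $p_0=\inf_{u>1}[-\log\Pb(Y^*>u)/\log u]$. Then $p_0<\infty$ and $\Pb(Y^*>u)\le u^{-p_0}$.

If $p>p_0$, there are $u>1$ and $T_0$ such that, with probability at least $u^{-p}$, some $Y_s(y)$ with $s\le T_0$ exceeds $u$. Restart the polymer from the first such point, breaking ties in a fixed order. Repeating this $\lceil\log v/\log u\rceil$ times gives (\ref{burst}). It remains to show that $p_0=0$.

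If $p_0>1$, then $\E Y^*<\infty$. This is impossible, since $e^{(\sigma^2/2-\Lambda)s}=\E Y_s\le(2s+1)^d\,\E Y^*$.

Suppose that $0<p_0\le1$. Choose $p_-\in(0,p_0)$, then $K$, and then $p_+>p_0$, so that
\[
\frac{d(p_0-p_-)}{p_-}<\frac14,\qquad K>\frac d{p_0-p_-},\qquad \Big(K+\frac d{p_0}+\frac d{p_-}\Big)(p_+-p_0)<\frac14 .
\]
For large $N$, set
\[
V=(2N+1)^d,\qquad R=N^K,\qquad \rho=(4V)^{-1/p_-},\qquad u=RV^{1/p_0}.
\]

Subadditivity of $x\mapsto x^{p_-}$ gives $\E Y_{is}^{p_-}\le(\sum_y\E Y_s(y)^{p_-})^i$. Since $\E\log Y_{is}=o(i)$, it follows that $\sum_y\E Y_s(y)^{p_-}\ge1$ for every $s$. For $s\le N$, let $\mathcal A_s$ be the event that $Y_j(y)\le R$ for all $j\le s$ and all $y$. Its complement contributes to the last sum at most
\[
V\,\E[(Y^*)^{p_-};Y^*>R]\le CVR^{p_--p_0}\le1/4 .
\]
Terms with $Y_s(y)<\rho$ contribute at most $V\rho^{p_-}=1/4$. Hence
\begin{equation}
\E\Big[\mathbf 1_{\mathcal A_s}\sum_{y:\,Y_s(y)\ge\rho}Y_s(y)^{p_-}\Big]\ge\frac12 .
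\label{mass}
\end{equation}

Condition on $\F_s$ and work on $\mathcal A_s$. We already know (\ref{burst}) for $p=p_+$. Take $T=\lceil C\log(u/\rho)\rceil=O(\log N)$. The polymer restarted from a site with $Y_s(y)\ge\rho$ has a burst of size $u/Y_s(y)$ within $T$ steps with probability at least $w_y=C^{-1}(Y_s(y)/u)^{p_+}$. Also $\sum_yw_y\le V(R/u)^{p_+}\le1$. Sites that are congruent modulo $2T+1$ use disjoint sets of noise variables. Choosing the best congruence class, some burst occurs with conditional probability at least $\frac12(2T+1)^{-d}\sum_yw_y$.

Let $\mathcal E_s$ be the event that $\mathcal A_s$ holds and such a burst occurs. By (\ref{mass}),
\[
\Pb(\mathcal E_s)\ge c\,T^{-d}u^{-p_+}\rho^{\,p_+-p_-}.
\]
On $\mathcal E_s$ we have $Y^*>u$, and level $R$ is first exceeded at a time in $(s,s+T]$. The events with $s=T,2T,\dots,\lfloor N/T\rfloor T$ are therefore disjoint, and their total probability is at most $u^{-p_0}$. This gives
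\[
N\le CT^{d+1}u^{p_+-p_0}\rho^{-(p_+-p_-)}\le CT^{d+1}N^{1/2},
\]
which is false for large $N$.
\end{proof}

\noindent\emph{Equivalence of the walls.} We now prove (i). Let $N=\min(t,\lceil\ell^3\rceil)$. If $N<t$, then $\ell=1/\epsilon$. By (\ref{conc}), $\Pb(X_s>e^{-\epsilon s/2})\le e^{-\epsilon^2s/(8\sigma^2)}$. Outside an event of probability $e^{-c\ell}$ we therefore have
\begin{equation}
\sum_{N<s\le t}X_s^r<1,\qquad M_t=M_N .
\label{tail}
\end{equation}

Call a time $s\le N$ \emph{close} if $X_s\ge N^{-2/r}M_s$. Fix $\alpha>0$. The heaviest endpoint has $\mu_s(y)\ge(2N+1)^{-d}$. Apply Lemma 1 to the polymer restarted there, with $v=3N^{4/r}(2N+1)^d$ and $p$ small enough. The burst takes at most $T=O(\log N)$ steps, and $\epsilon T\le1$ for large $\ell$. Thus
\begin{equation}
\Pb\big(M_{s+T}>N^{2/r}M_s\,\big|\,\F_s\big)\ge N^{-\alpha}\qquad\text{whenever $s$ is close.}
\label{trial}
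\end{equation}

Put $s_1=0$, and let $s_{i+1}$ be the first close time not earlier than $s_i+T$. These are stopping times. Regard each as a trial, which succeeds if the event in (\ref{trial}) occurs. With $J=\lceil N^{2\alpha}\rceil$, the probability that some $J$ consecutive trials all fail is at most $(N+1)e^{-N^\alpha}$. Suppose that this does not happen and that (\ref{tail}) holds.

Let $\mathcal H=\{s\le N:X_s\ge N^{-2/r}M_N\}$. Every trial with $\min\mathcal H\le s_i\le N-T$ fails, because $M_{s_i+T}\le M_N\le N^{2/r}M_{s_i}$. There are thus fewer than $J$ such trials. Every element of $\mathcal H$ is close, and so belongs to an interval $[s_i,s_i+T)$. Allowing one further interval at each end, we get $|\mathcal H|\le(J+1)T$. Consequently
\[
\sum_{s\le t}X_s^r\le M_t^r\big[(J+1)T+(N+1)N^{-2}+1\big].
\]
For small $\alpha$ the bracket is less than $\ell^{r\delta}$, and (i) follows from (\ref{sand}).

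\medskip\noindent\emph{Counting records.} Relations between persistence, records and the mean maximum are familiar for processes with stationary increments \cite{records}. Our increments are not stationary, but restarting the polymer and using convexity gives a one-sided version. We take $q=1$ first. Since $\delta$ is arbitrary, we will not keep track of its constant multiples.

Let $\varrho_s=\Pb(X_s=M_s)$ be the probability of a record at time $s$. Records are close times, and a success in (\ref{trial}) raises $\log M$ by at least one. Therefore
\begin{equation}
\sum_{s\le N}\varrho_s\le N^\alpha\sum_{s\le N}\E[\log M_{s+T}-\log M_s]\le TN^\alpha\,\E\log M_{N+T}.
\label{count}
\end{equation}
By (i) and (\ref{tail}), with probability at least $1/2$ there is a record time $s\le N$ with $\Sigma_t\le\ell^\delta X_s$. Since $\Sigma_t\ge X_s\sum_y\mu_s(y)\Sigma_{t-s}^{(s,y)}$, this requires
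\[
\sum_y\mu_s(y)\Sigma_{t-s}^{(s,y)}\le\ell^\delta .
\]
By Markov's inequality and the convexity of $x^{-k}$, this last event has probability at most $\ell^{k\delta}\,\E\Sigma_{t-s}^{-k}$ given $\F_s$. Hence
\begin{equation}
\frac12\le\ell^{k\delta}\sum_{s\le N}\varrho_s\,\E\Sigma_{t-s}^{-k}.
\label{renew}
\end{equation}
For $t=\infty$ we combine (\ref{count}) and (\ref{renew}) directly. For $\epsilon=0$ we first sum (\ref{renew}) over all horizons between $t/2$ and $3t/4$, and then use (\ref{count}) with $N=\lfloor3t/4\rfloor$. For every $\delta>0$ and large $\ell$, the results are
\begin{equation}
\E\Sigma_\infty^{-k}\ge\frac{\epsilon^\delta}{\E\log M_\infty},\qquad \frac1t\sum_{j=0}^t\E\Sigma_j^{-k}\ge\frac{t^{-\delta}}{\E\log M_t}.
\label{q1}
\end{equation}

The denominators are at most $\bar h$ for any wall, by (\ref{sand}). They also satisfy $\E\log M_t\le p^{-1}\log\sum_{s\le t}\E X_s^p$ for every $p>0$. Apply (\ref{conc}), with $p=\epsilon/\sigma^2$ in the first case and the optimal $p$ in the second:
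\begin{equation}
\E\log M_\infty\le C\epsilon^{-1}\log(1/\epsilon),\qquad \E\log M_t\le\sigma\sqrt{2t\log(t+1)}.
\label{hbound}
\end{equation}

It remains to pass to general $q$. The variable $M_t$ is at most $e$ times the variable $\Sigma_\infty$ computed with $1/\ell$ in place of $\epsilon$. By (\ref{q1}) and (\ref{hbound}), $\E M_t^{-k}\ge\ell^{-2}$ for large $\ell$. Since $M_t\ge1$, (i) and (\ref{sand}) give
\[
\E M_t^{-k}\ge\overline{m^k}\ge\ell^{-k\delta}\big(\E M_t^{-k}-e^{-\ell^c}\big),
\]
which proves (ii). Finally, $M_t\le\Sigma_t$, so (ii), (\ref{q1}) and (\ref{hbound}) imply (iii). The finitely many small $j$ in the time average only affect a constant. This proves Theorem 2.

\section{Continuum equation in one dimension}

In $d=1$ no cut-off is needed, and exact information on the free interface sharpens the record argument. For $q=1$, after rescaling $x$, $t$ and $n$ and absorbing the Stratonovich correction into $a$, equation (\ref{mn2}) takes the It\^o form
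\begin{equation}
\partial_tn=\tfrac12\partial_x^2n+\big(\tfrac1{24}-\epsilon\big)n+1+n\eta .
\label{cont}
\end{equation}
The constant $1/24$ cancels the velocity of the free interface \cite{ACQ}.

\begin{theorem}
For small $\epsilon>0$, the stationary solution of (\ref{cont}) satisfies
\[
\bar m\ge c\,\epsilon^{1/2}/\log^5(1/\epsilon).
\]
In particular $\beta\le1/2$.
\end{theorem}

\begin{proof}
Let $Z_s$ now be the point-to-line partition function of the continuum polymer \cite{AKQ}. It is a positive continuous martingale with $Z_0=1$, and $Z_{s+j}=Z_s\int\mu_s(dy)Z_j^{(s,y)}$ as before. Put $Y_s=e^{s/24}Z_s$ and $X_s=e^{-\epsilon s}Y_s$. By Duhamel's formula and time reversal, the stationary value of $n$ has the law of $\Sigma=\int_0^\infty X_s\,ds$.

At fixed $s$, $Z_s$ has the law of the free solution with flat initial data. The upper-tail theorem of Corwin and Ghosal \cite{CG} gives, for all $s\ge1$ and $x\ge0$,
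\begin{equation}
\Pb(\log Y_s\ge xs^{1/3})\le Ce^{-cx^{3/2}},\qquad \Pb(\log Y_s\ge s^{1/3})\ge c_0>0 .
\label{cg}
\end{equation}
The first bound implies $\E Y_s^p\le Ce^{Cp^3s}$. For $p\le1/2$, the maximal inequality for positive martingales gives $\E\sup_{[i,i+1]}Z^p\le2\,\E Z_i^p$. Take $p$ to be a small multiple of $\epsilon^{1/2}$, and use subadditivity over unit intervals. For every integer $j\ge0$ we obtain
\begin{equation}
\E\Big(\int_j^\infty X_s\,ds\Big)^p\le C\epsilon^{-3/2}e^{-p\epsilon j/2}.
\label{frac}
\end{equation}
Let $Q_s=1+\int_0^sX_j\,dj$. By (\ref{frac}), $\E\log Q_\infty\le C\epsilon^{-1/2}\log(1/\epsilon)$.

Put $N=\lceil\epsilon^{-2}\rceil$, and call $s\le N$ close if $X_s\ge N^{-2}Q_s$. The quantity
\[
\E\int_0^\infty\frac{X_s}{Q_\infty}\,ds=\E\frac{\Sigma}{1+\Sigma}
\]
is bounded below uniformly in $\epsilon\le1$. Times $s>N$ contribute at most $\E\min(1,\int_N^\infty X_s\,ds)$, which is $o(1)$ by (\ref{frac}). Times $s\le N$ that are not close contribute at most $1/N$. For the others we use $Q_\infty\ge X_s\int\mu_s(dy)\Sigma^{(s,y)}$, which gives $\E[X_s/Q_\infty|\F_s]\le\bar m$ by Jensen's inequality. Thus
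\begin{equation}
c\le\bar m\int_0^N\Pb(s\text{ is close})\,ds .
\label{cclose}
\end{equation}

Let $T=\log^4N$, so that $\epsilon T\le1$ for small $\epsilon$. Given $\F_s$, weight the pairs $(j,y)$ by the uniform law on $[T/2,T]$ times $\mu_s$. By (\ref{cg}), the fraction of pairs with $\log Y_j^{(s,y)}\ge(T/2)^{1/3}$ has mean at least $c_0$. It is therefore at least $c_0/2$ with probability at least $c_0/2$. When this happens at a close time,
\[
Q_{s+T}-Q_s\ge c\,T\,e^{(T/2)^{1/3}}X_s\ge2N^2X_s\ge2Q_s .
\]
Hence $\Pb(s\text{ is close})\le(2/c_0)\,\E[\log Q_{s+T}-\log Q_s]$. The integral in (\ref{cclose}) is then at most $(2/c_0)\,T\,\E\log Q_\infty$, and the theorem follows.
\end{proof}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & $\theta$ & $\beta$\\
\hline
Mean field \cite{AH} & -- & $1/q$\\
Simulations, $d=1$ \cite{AH} & $0.229(5)$ & $0.332(5)$\\
\hline
Weak coupling, $d\ge3$ & $1/q$ & $1/q$\\
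Strong coupling, any $d$ & $\le\min\{|\theta_h|,1/2\}$ & $\le\min\{|\beta_h|,1\}$\\
Continuum, $d=1$, $q=1$ & -- & $\le1/2$\\
\hline
\end{tabular}
\caption{Order-parameter exponents of the MN2 class. The last three rows are proved here, the bounds applying whenever the exponents exist. In strong coupling the exponents are independent of $q$.}
\label{tab}
\end{table}

\section{Discussion}

We have analysed the split-step form of equation (\ref{mn2}) in every dimension, for every wall, and for every noise amplitude $\sigma\ne\sigma_c$. Theorem 1 also applies at $\sigma_c$ whenever $W>0$ there. We have found that (i) at weak coupling the mean-field exponent is exact, with amplitudes fixed by the polymer limit $W$; and (ii) at strong coupling the hardness of the wall drops out, and the order parameter is at least the inverse of the mean height, up to subpolynomial factors. The absence of a strong-coupling regime in \cite{AH} is thus a feature of the approximation, and is shared by no finite-dimensional lattice. The approximation always gives $a_c=-\sigma^2/2$, which is the correct value only for $\sigma\le\sigma_c$.

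The inequalities (\ref{exps}) agree with the one-dimensional measurements of \cite{AH}, where $|\theta_h|\approx0.323$ and $|\beta_h|\approx0.48$. They also give a conditional prediction in higher dimensions. If $\bar h$ follows the usual scaling with the KPZ growth exponent $\chi$, then $\theta\le\chi$ and $\beta\le\chi/(1-\chi)$. The strong-coupling exponents must then be small wherever $\chi$ is small, however soft the wall.

Several questions remain. Apart from Theorem 3, our results concern a finite time step, which may be arbitrarily small but is not sent to zero. At strong coupling we have not proved that the exponents exist, or that they are positive, which would imply that the transition is continuous. Theorem 2 reduces both questions, for all walls at once, to the running maximum of the free energy of a single polymer.

\end{document}
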